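\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Large incomplete sets: a short proof]
{A short proof of Vu's theorems on large incomplete sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset $A$ of a finite abelian group $G$ is incomplete if some element of $G$ is not a sum of distinct elements of $A$. Vu proved that if $A$ is incomplete and large, then there is a subgroup $H$ of prime index which is filled by the subset sums of $A\cap H$. We give a short, self-contained proof of both forms of his theorem. It uses no addition theorem and no probability. The main step is one extremal choice, followed by a discrete intermediate value argument.
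\end{abstract}

\maketitle

\section{Introduction}

For a subset $A$ of an abelian group $G$ of order $n$, write
$$S_A:=\Big\{\sum_{a\in A'}a \;:\; \emptyset\ne A'\subset A\Big\}.$$
The set $A$ is called \emph{complete} when $S_A=G$, and \emph{incomplete} when $S_A\neq G$.

\smallskip
\emph{Example.} In $Z_9$, the set $A=\{0,3,6\}\cup\{1\}$ has $S_A=\{0,1,3,4,6,7\}$. It is incomplete because too few of its elements lie outside the subgroup $\{0,3,6\}$.
\smallskip

The problem of the largest size of an incomplete set goes back to Erd\H os and Heilbronn \cite{EH}, and is now solved for every finite abelian group (see \cite{GH,FGG}). The structure of large incomplete sets is also understood. Let $p_1\le p_2$ be the two smallest prime factors of $n$, counted with multiplicity. Under some conditions on $n$, Gao, Hamidoune, Llad\'o and Serra \cite{GHLS} showed that incomplete sets with more than about $n/(p_1+2)$ elements look like the example. Vu \cite{Vu} lowered the threshold to $(1+\delta)n/(p_1p_2)$, which is asymptotically best possible. The purpose of this paper is to prove Vu's result from first principles.

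Vu's proof sorts the sums of two elements of $A$ by their number of representations, and then applies two theorems of Olson \cite{O75}, on iterated sumsets and on zero sums. To reach the sharp threshold, it also needs a random sampling lemma and a completeness theorem for the subgroup that it finds.

A second route starts from the following later result of DeVos, Goddyn, Mohar and \v S\'amal \cite{DGMS}, which we quote only for comparison.

\begin{theorem}\label{theorem:DGMS}
If $H$ is the stabilizer of $S_A\cup\{0\}$, then
$$|S_A\cup\{0\}|\ge |H|+\tfrac1{64}|A\setminus H|^2 .$$
\end{theorem}

Its proof follows the method of Erd\H os and Heilbronn, in which a set $B$ of subset sums is enlarged one summand at a time. The difficulty is to find, among the unused elements $X$, an $x$ for which $|(B+x)\setminus B|$ is large. The model estimate is Olson's \cite[Lemma 3.1]{O75}, in the form given in \cite{BGGH}: if $X\subset G\setminus\{0\}$ generates $G$ and $0<|B|\le n/2$, then
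\begin{equation}\label{eq:olson}
\max_{x\in X}|(B+x)\setminus B|\ge
\min\Big\{\frac{|B|+1}{2},\ \frac{|X\cup(-X)|+2}{4}\Big\}.
\end{equation}
Estimates of this kind are obtained from an addition theorem for $X+\dots+X$, the subadditivity of $x\mapsto |(B+x)\setminus B|$, and averaging; see \cite{DGMS,BGGH} and, recently, \cite{Liu}. For Theorem \ref{theorem:DGMS} one uses Kneser's theorem, followed by a case analysis of sparse and dense cosets.

These works are the closest to ours, and we take from them the greedy construction of $B$, with its quadratic rate of growth. We replace the rest by a direct look at the number of translates $B+x$, $x\in X$, which cover a given point. This number changes slowly along steps from $X$. If $X$ generates $G$, it must therefore be close to $|X|/2$ at many points, and a double count rules that out. Applying an intermediate value argument to a convolution is a familiar idea in harmonic analysis; see for instance Green and Konyagin \cite{GK}. We have not seen it used in this way for subset sums.

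\smallskip
\emph{Notation.} $Z_n$ is the group of integers modulo $n$, the symbol $\triangle$ stands for symmetric difference, and $\log$ is the natural logarithm.

\section{Vu's characterization of large incomplete sets}

We use the terminology of \cite{Vu}.

\begin{definition}
A set $A\subset G$ is \emph{nice} if $S_{A\cap H}=H$ for some subgroup $H$ of prime index.
\end{definition}

A nice incomplete set is almost contained in $H$, by the following standard observation.

\begin{fact}\label{fact}
Suppose that $A$ is incomplete, $H$ has prime index $q$, and $S_{A\cap H}=H$. Then $|A\setminus H|\le q-2$.
\end{fact}

\begin{proof}
Start with $B=H$, and replace $B$ by $B\cup(B+a)$ for each $a\in A\setminus H$ in turn. Throughout, $B$ is a union of cosets of $H$ contained in $S_A$, so $B\ne G$. Each $a$ generates $G/H$, so each step adds a coset. Hence there are at most $q-2$ steps.
\end{proof}

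From now on $G$ is an abelian group of order $n$. When primes $p_i$ are mentioned, $n=p_1\cdots p_t$ with $p_1\le\dots\le p_t$. Here are the two main theorems of \cite{Vu}.

\begin{theorem}\label{theorem:one}
Let $0<\delta\le 1/6$ and $C(\delta):=\sqrt{40/(\delta^2\log(2/\delta))}$. Suppose that $t\ge2$ and
$$p_1\le\frac1{3C(\delta)}\sqrt{n/\log n}.$$
Then every incomplete set $A\subset G$ with $|A|\ge(5/6+\delta)n/p_1$ is nice. More precisely, some subgroup $H$ of prime index satisfies $S_{A\cap H}=H$ and $|A\setminus H|<2p_1$.
\end{theorem}

\begin{theorem}\label{theorem:two}
Let $\delta>0$ and $D(\delta):=9/\delta$. Suppose that $t\ge3$ and
$$p_1p_2\le\frac1{D(\delta)}\sqrt{n/\log n}.$$
Then every incomplete set $A\subset G$ with $|A|\ge(1+\delta)\frac n{p_1p_2}$ is nice. If this bound on $|A|$ is replaced by $\frac n{p_1p_2}+n^{1/4-\alpha}$, with $\alpha>0$ fixed, the statement becomes false, however large $D(\delta)$ is taken.
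\end{theorem}

\begin{remark}
Both statements are slightly stronger than the originals.
\begin{itemize}
\item In Theorem \ref{theorem:one}, Vu also assumes that $p_2\ge3$ and that $n$ is large in terms of $\delta$, and he concludes that $|A\setminus H|<3p_1$.
\item In Theorem \ref{theorem:two}, he leaves $D(\delta)$ unspecified.
\end{itemize}
\end{remark}

All the work is done in Section 3. Sections 4 and 5 deduce the two theorems by arithmetic. Section 6, which the proofs do not need, gives the exact threshold in Theorem \ref{theorem:two}.

\section{A large subgroup filled by subset sums}

Both theorems come from the following one.

\begin{theorem}\label{theorem:subgroup}
If $A\subset G$ and $|A|\ge9\sqrt n$, then there is a subgroup $H$ such that
$$S_{A\cap H}=H\qquad\text{and}\qquad |A\setminus H|<9\sqrt n .$$
\end{theorem}

\begin{remark}
In particular, $S_A$ contains a subgroup of size at least $(1-\epsilon)|A|$ once $|A|\ge 9\sqrt n/\epsilon$, for $0<\epsilon<1$. This is the key tool of \cite{Vu}, without the factor $\sqrt{\log n}$ required there. We claim no novelty for removing that factor. With a larger constant, Theorem \ref{theorem:subgroup} also follows by iterating Theorem \ref{theorem:DGMS} and using Olson's zero-sum theorem to represent $0$. Our contribution is the proof of the next lemma.
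\end{remark}

\begin{lemma}\label{lemma:main}
If $A\subset G$ is incomplete and $|A|\ge9\sqrt n$, then some proper subgroup of $G$ contains all but fewer than $2\sqrt n$ elements of $A$.
\end{lemma}

\begin{proof}
Choose a maximal $T\subset A$ subject to
$$|S_T\cup\{0\}|\ge \frac{|T|^2+1}4;$$
the empty set satisfies this inequality. Put
$$B:=S_T\cup\{0\},\qquad X:=A\setminus T,\qquad k:=|T|/2,\qquad m:=|X|.$$
Since $|B|\le n$, we have $|T|<2\sqrt n$, and so $m>7\sqrt n>7k$. It suffices to show that $X$ does not generate $G$. Suppose that it does.

Adding $x\in X$ to $T$ turns $B$ into $B\cup(B+x)$. By maximality, this set has at most $(|T|+1)^2/4\le |B|+k$ elements. Thus
\begin{equation}\label{eq:invariant}
|B\setminus(B+x)|=|(B+x)\setminus B|\le k\qquad\text{for all }x\in X.
\end{equation}
For $y\in G$, let
$$r(y):=|\{x\in X: y\in B+x\}|=|B\cap(y-X)| .$$
This function has three properties.
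\begin{itemize}
\item \emph{It vanishes somewhere.} Indeed, $B+X\subset S_A\ne G$.
\item \emph{It is at least $m/2$ somewhere.} As $T\subset B$, we have $k\le|B|/2$. By \eqref{eq:invariant}, each $B+x$ covers at least half of $B$, so the average of $r$ over $B$ is at least $m/2$.
\item \emph{It satisfies $|r(x+y)-r(y)|\le k$ for $x\in X$ and $y\in G$.} The numbers $r(x+y)$ and $r(y)$ count the points of $x+y-X$ in $B$ and in $x+B$ respectively, so \eqref{eq:invariant} applies.
\end{itemize}

As $X$ generates the finite group $G$, we can walk from a point where $r=0$ to a point where $r\ge m/2$ by steps $y\mapsto x+y$ with $x\in X$. Each step changes $r$ by at most $k$, so the walk visits a point $z$ with $|r(z)-m/2|\le k/2$. At each of the $m$ points $y\in X+z$ we then have $|r(y)-m/2|\le 3k/2$. At these points, both $r(y)$ and $m-r(y)$ are at least $(m-3k)/2>2k$. Counting the pairs $(x,y)$ with $y\in(B+x)\triangle B$ in two ways, we obtain
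$$2km\ \ge\ \sum_{x\in X}|(B+x)\triangle B|
\ =\ \sum_{y\notin B}r(y)+\sum_{y\in B}\big(m-r(y)\big)\ >\ 2km,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:subgroup}]
Let $H$ be a minimal subgroup subject to
\begin{equation}\label{eq:minimal}
|A\setminus H|\le9\big(\sqrt n-\sqrt{|H|}\big);
\end{equation}
the group $G$ satisfies this inequality. Then $|A\cap H|\ge9\sqrt{|H|}$. If $S_{A\cap H}\neq H$, then Lemma \ref{lemma:main}, applied in $H$, gives a proper subgroup $K$ of $H$ with
$$|(A\cap H)\setminus K|<2\sqrt{|H|}\le9\big(\sqrt{|H|}-\sqrt{|K|}\big).$$
The last step uses $|K|\le|H|/2$ and $9(1-1/\sqrt2)>2$. Adding this to \eqref{eq:minimal} shows that $K$ also satisfies \eqref{eq:minimal}, contrary to the choice of $H$.
\end{proof}

Like the corresponding result in \cite{Vu}, Theorem \ref{theorem:subgroup} holds in non-abelian groups if the terms of a sum may be taken in any order. In that case $S_{T\cup\{x\}}\cup\{0\}$ contains $B$, $B+x$ and $x+B$, so \eqref{eq:invariant} holds for both translates. Nothing else in the proof changes.

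\section{Proof of Theorem \ref{theorem:one}}

Since $\log(2/\delta)\le2/\delta$, we have $C(\delta)^2\ge20/\delta>100$. Also $\log n>1$. The hypothesis on $p_1$ therefore gives $n/p_1\ge30\sqrt n$, and in particular $|A|\ge9\sqrt n$. The subgroup $H$ of Theorem \ref{theorem:subgroup} satisfies $S_{A\cap H}=H$ and
$$|H|>|A|-9\sqrt n\ge\Big(\frac56-\frac3{10}\Big)\frac n{p_1}>\frac n{2p_1}.$$
As $A$ is incomplete, $H\ne G$. So the index $q$ of $H$ satisfies $1<q<2p_1\le p_1p_2$. Every composite divisor of $n$ is at least $p_1p_2$, hence $q$ is prime. By Fact \ref{fact}, $|A\setminus H|\le q-2<2p_1$. \qed

\section{Proof of Theorem \ref{theorem:two}}

The hypothesis on $p_1p_2$ gives $\delta n/(p_1p_2)\ge9\sqrt{n\log n}\ge9\sqrt n$, so
$$|A|\ge\frac n{p_1p_2}+9\sqrt n .$$
The subgroup $H$ of Theorem \ref{theorem:subgroup} thus satisfies $S_{A\cap H}=H$ and $|H|>n/(p_1p_2)$. It is proper because $A$ is incomplete. Its index lies strictly between $1$ and $p_1p_2$, and is therefore prime. Hence $A$ is nice.

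For the last assertion we use the following construction.

\smallskip
\emph{Example.} Let $G=Z_n$, and suppose that $d:=p_1p_2\le\sqrt n$. Let $A$ consist of the subgroup $dZ_n$ and any $d-2$ elements of the coset $1+dZ_n$, so that
$$|A|=\frac n{p_1p_2}+p_1p_2-2 .$$
No element of $S_A$ is congruent to $-1$ modulo $d$, so $A$ is incomplete. Consider a subgroup $H=qZ_n$ of prime index $q$. If $q\mid d$, then $S_{A\cap H}=dZ_n\ne H$. If $q\nmid d$, then $H$ contains an element congruent to $-1$ modulo $d$, and again $S_{A\cap H}\ne H$. So $A$ is not nice.
\smallskip

Now fix any value of $D(\delta)$ and take $n=p^5$, with $p$ a large prime. Then $p_1p_2=n^{2/5}$ satisfies the hypothesis of the theorem, while $p_1p_2-2>n^{1/4}$. \qed

\section{Concluding remarks}

The example above is extremal. To see this, one only has to extend Fact \ref{fact} to subgroups of composite index, by a standard stabilizer argument.

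\begin{theorem}
If $t\ge 3$ and $p_1p_2\le\sqrt n/10$, then every incomplete set $A\subset G$ with
$|A|\ge\frac n{p_1p_2}+p_1p_2-1$ is nice.
\end{theorem}

\begin{proof}
Let $H$ be a largest subgroup with $S_{A\cap H}=H$, and let $e$ be its index. Since $|A|\ge10\sqrt n$, Theorem \ref{theorem:subgroup} shows that $H$ exists and that $e<\sqrt n$. Since $A$ is incomplete, $e>1$.

We claim that $|A\setminus H|\le e-2$. If not, there is a minimal subgroup $K\supsetneq H$ such that $K\setminus H$ contains at least $[K:H]-1$ elements of $A$. Start with $B=H$. As long as one of these elements $a$ is unused and has $B+a\ne B$, replace $B$ by $B\cup(B+a)$. The final set $B$ is a union of cosets of $H$ contained in $S_{A\cap K}$, so $B\ne K$ by the choice of $H$. Its stabilizer $L$ therefore satisfies $H\subset L\subsetneq K$ and $|B|\le|K|-|L|$. Each step added a coset of $H$, so at most $[K:H]-[L:H]-1$ elements were used. At least $[L:H]$ elements are unused, and they all lie in $L\setminus H$. This contradicts the minimality of $K$, and proves the claim.

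Thus $|A|\le n/e+e-2$. The function $u\mapsto n/u+u$ decreases on $(0,\sqrt n]$, so the lower bound on $|A|$ forces $e<p_1p_2$. Hence $e$ is prime.
\end{proof}

We have not tried to optimize the constant $9$. When the best constants matter, the method behind \eqref{eq:olson} gives more precise information on the number of subset sums; see \cite{Gr,BGGH}.

\end{document}
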